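# Single-run logical accreditation: certifying fault-tolerant computations with constant overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accreditation certifies a quantum computation by hiding it among trap circuits. Certifying an error $\epsilon$ in this way takes at least of order $1/\epsilon$ runs, which is prohibitive at the accuracies that fault tolerance is meant to reach. We show that one run suffices. Any circuit that has logical error $\epsilon$ under local stochastic noise can be compiled, with constant overhead in width and depth, so that it certifies its own output with soundness error $\epsilon$. The guarantee holds under arbitrarily strong and correlated noise. The only assumption on the device is that physical single-qubit gate noise is gate-independent, and even this may fail at a constant rate per gate. A device with weak local noise is accepted with probability at least $1-\epsilon$. The total cost of certification falls from polynomial to polylogarithmic in $1/\epsilon$. Underlying the result is a compilation that converts arbitrary noise into flagged faults together with local stochastic faults of any desired rate.

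## I. Introduction

A threshold theorem promises a small logical error provided that the noise is weak and local. Rare correlated events break this promise, and they need not leave a trace in the syndromes. When the output cannot be checked classically, a separate certificate is needed.

Mills, Sireesh, Leichtle, Roffe and Kashefi introduced logical accreditation for this purpose [1], building on accreditation of physical circuits [2, 3]. The target is run among $M$ traps, whose failure rate bounds the total variation distance (TVD) of its output from the ideal one. For general noise, a bound $\gamma$ at confidence $1-\alpha$ needs $M\ge128\gamma^{-2}\log(2/\alpha)$. The analysis makes four assumptions:

- (A1) Physical single-qubit gate noise is gate-independent.
- (A2) Logical single-qubit Clifford noise is gate-independent.
- (A3) Different runs are independent.
- (A4) Combining two magic states does not reduce their noise.

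Later work uses $O(K/\epsilon)$ runs for $K$ logical qubits and injected states under Markovian Pauli noise [4]. Another recent protocol estimates the fidelity of correlated $T$ gates in $O(\epsilon^{-2})$ runs, given ideal stabiliser operations [5]. No protocol that hides one target among traps can use fewer than $\Omega(1/\epsilon)$ runs (Proposition 5).

In this work we place the tests inside the physical circuit. One run, larger by a constant factor, then certifies its output to the nominal logical error of the circuit. Assumptions A2–A4 are removed, and A1 need only hold up to a constant error per gate. For real circuits and exact A1, a variant needs only three qubits per physical qubit.

Our approach draws on cryptographic verification. Combining hidden traps with a code gives exponentially small soundness error [6–8], and local traps do so with linear overhead [7]. Those protocols abort on any failed trap, so they do not tolerate a constant noise rate. Repetition and majority voting give noise tolerance for decision problems [9, 10]. The fault-tolerant protocols of Refs. [11, 12] test separate copies of the computation, so their error falls only polynomially with the number of copies. The scheme of Ref. [13] requires noise that is independent of the verifier's secrets.

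The closest result is the threshold theorem of Kapourniotis, Leichtle, Music and Ollivier [14], whose model of leaking gates we adopt. It treats BQP computations by repeated rounds, with a verifier who prepares encoded qubits on a multi-qubit device with bounded noise. We use one run, allow sampling tasks, and trust no multi-qubit operation, preparation or measurement. Adversarial fault tolerance [15] is complementary, since it corrects a bounded number of faults per step. To our knowledge, no earlier protocol certifies a sample in one run, with constant overhead, at a constant noise rate.

## II. Preliminaries

### A. Physical circuits and faults

Throughout, $C$ is a physical circuit, including its error correction and magic state preparation. It runs in steps. Each qubit enters at a *source*, takes part in one location per step, and leaves at a *discard*. Sources and discards count as locations. A source may emit any state, so an ordinary preparation is a source followed by a reset.

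Every other location is *interior*. It consists of single-qubit gates, a core operation and further single-qubit gates. The core is a C$Z$ gate, a non-destructive $Z$ measurement or a reset. An ideal classical controller sends each interior location an *instruction*, computed from earlier outcomes. The instruction selects the single-qubit gates and may switch the core off. A wait is a switched-off measurement. We call $C$ *real* if all its single-qubit gates are real matrices.

The output $o$ is a function of the outcomes, and its intended distribution is $\mathcal D_{\rm ideal}$. A *fault* replaces a location by a linear map on its qubits, which may depend on the instruction and the reported outcome. Faults, together with arbitrary operators emitted by the sources, assign a weight to each outcome string.

We say that $C$ *tolerates* a set $F$ if, for all faults at $F$ and all source operators, the weights of the outputs are a multiple of $\mathcal D_{\rm ideal}$. By multilinearity, this includes faults coupled through an environment, even after conditioning on measurements of that environment. We write $\mathcal B$ for the family of sets that are not tolerated.

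This is the property that the usual fault-tolerance proofs establish. Suppose that, for Pauli errors at $F$, every branch reaches the final readout in a state whose ideal decoding is $|\psi\rangle\otimes|\text{junk}\rangle$, with $|\psi\rangle$ the ideal output state. Expanding general faults in Pauli operators then multiplies $\mathcal D_{\rm ideal}$ by a linear combination of overlaps of junk states.

### B. Fault-tolerant quantum computation

A random set $F$ is *$p$-local stochastic* if $\Pr[S\subseteq F]\le p^{|S|}$ for every fixed $S$. We call $C$ *$(p_0,\epsilon)$-fault-tolerant* if $\Pr[F\in\mathcal B]\le\epsilon$ for every $p_0$-local stochastic $F$, where $0<p_0,\epsilon<1$.

An *enumerator* for $C$ is a polynomial
$$W(x)=\sum_S g(S)\prod_{v\in S}x_v,\qquad g\ge0,$$
with one variable per location, such that
$$\sum_{S\subseteq F}g(S)\ge1\quad(F\in\mathcal B),\qquad \sum_Sg(S)\,p_0^{|S|}\le\epsilon. \tag{1}$$
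Threshold proofs that count bad fault sets provide such polynomials [16]. Appendix E shows that every $(p_0,\epsilon)$-fault-tolerant circuit has one.

We repeatedly use the following fact. Let $F$ be $p$-local stochastic, and let the sets $N_v$ have size at most $a$, with no element in more than $b$ of them. Then
$$\{v:N_v\cap F\ne\emptyset\}\ \text{ is }\ ap^{1/b}\text{-local stochastic}. \tag{2}$$
Indeed, there are at most $a^{|S|}$ ways to choose one element from each $N_v$ with $v\in S$, and each choice contains at least $|S|/b$ distinct elements.

## III. Single-run accreditation framework

### A. Overview

Each location of $C$ is replaced by a gadget that contains a test at a secret time. Failed tests give a set $R$ of *flagged* locations. A large noisy circuit will always raise some flags. The controller therefore asks whether the flags come close to forming a set in $\mathcal B$, and it decides this by evaluating $W$.

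### B. Circuit noise

The compiled circuit alternates between fixed operations and layers of *keyed* single-qubit gates, which the controller selects using private randomness. We treat keyed gates as ideal and merge their gate-independent noise into the adjacent operations.

Between keyed layers the noise holds all the qubits. It may apply any joint operation to them and to an environment with unlimited memory, and it may report any measurement outcomes. Our only assumption is the following.

> **(A1$_\nu$)** There is a $\nu$-local stochastic set $\Lambda$ of keyed gate positions, drawn before the run and independently of the controller's randomness. On completion of each layer, the noise is told which gates were applied at the positions in $\Lambda$. It receives no other classical information from the controller.

For $\nu=0$ this is A1, in the form used in Ref. [2]. At a position in $\Lambda$ the noise can replace the gate by any gate-dependent operation.

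For completeness we call a device *benign with rate $p$* if its faulty physical operations form a $p$-local stochastic set and all other operations are ideal. Such a device supplies fresh qubits in the $+1$ eigenstate of $Y$.

### C. Certification framework

Let $\mathcal D_{\rm acc}$ be the output distribution conditioned on acceptance, and let $\delta$ denote the TVD. The *soundness error* is $\Pr[{\rm accept}]\,\delta(\mathcal D_{\rm acc},\mathcal D_{\rm ideal})$. Our main result is the following.

**Theorem 1.** *For every $p_0$ there are constants $m=O(p_0^{-4}\log(2/p_0))$ and $p_*=(p_0/2)^{O(1)}$ with the following property. Every $(p_0,\epsilon)$-fault-tolerant circuit has a compilation that multiplies its width and depth by $O(m)$, and an acceptance test, such that in a single run:*

1. *under any noise obeying A1$_\nu$ with $\nu\le p_*$,*
$$\Pr[{\rm accept}]\;\delta(\mathcal D_{\rm acc},\mathcal D_{\rm ideal})\le\epsilon;$$
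2. *a benign device with rate $p\le p_*$ is accepted with probability at least $1-\epsilon$.*

*The test is one evaluation of an enumerator.*

Thus either acceptance has probability below $\alpha$, or accepted outputs are within $\gamma=\epsilon/\alpha$ of ideal. The constants do not depend on $\epsilon$, the circuit size or the code. A smaller construction is available at the price of a constant factor in the error exponent.

**Theorem 2.** *Let $C$ be real and $(p_0,\epsilon)$-fault-tolerant, and put*
$$\lambda=\frac{\ln(12/11)}{2\ln(2/p_0)}.$$
*There is a compilation with three qubits per qubit of $C$ and three slots (Sec. III F) per step. For every $\xi>0$ it has a test with soundness error at most $\xi^\lambda$ under A1$_0$. A benign device with rate at most $(p_0/2)^{O(1)}$ is rejected with probability at most $\epsilon/\xi$.*

Both theorems are proved in Appendix E.

### D. Robustness

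In Theorem 2 of Ref. [1], violations of gate independence are summed over the circuit. Here they have a threshold, which also covers coherent errors such as over-rotations.

**Proposition 3.** *Suppose that, in addition to gate-independent noise, each keyed gate is implemented by a single-qubit channel within diamond norm distance $\kappa\le1/2$ of it. The channel may depend on the gate and its position. Let the controller multiply each keyed gate, independently with probability $2\kappa$, by a uniformly random Pauli operator that it then forgets. Then A1$_\nu$ holds with $\nu=2\kappa$.*

The proof is in Appendix F.

### E. Completeness and soundness

We say that a run *realises $C$ with faults at $F$* if there is a classical random variable $\tau$ with two properties. First, $\tau$ determines $F$ and $R$. Second, for each value of $\tau$, the joint probabilities of $\tau$ and the outcomes of $C$ are a linear combination of the weights of $C$ with faults at $F$. The controller need not know $\tau$.

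If $F\notin\mathcal B$, the output conditioned on $\tau$ is exactly ideal. Hence, for any test based on $R$,
$$\Pr[{\rm accept}]\,\delta(\mathcal D_{\rm acc},\mathcal D_{\rm ideal})\le\Pr[{\rm accept},\,F\in\mathcal B]. \tag{3}$$

Theorem 1 rests on the following statement, which applies to any circuit.

**Lemma 4 (noise conversion).** *There is an absolute constant $b_0$ such that, for every $0<\eta<1/2$, every circuit $C$ has a compilation with the following properties.*

1. *Width and depth grow by a factor $O(\eta^{-2}\log(1/\eta))$.*
2. *Under A1$_\nu$ with $\nu\le\eta^{b_0}$, the run realises $C$ with faults at a set $F$ for which $F\setminus R$ is $\eta$-local stochastic.*
3. *On a benign device with rate $p\le\eta^{b_0}$, the set $R$ is $\eta$-local stochastic.*

Whatever the noise does, the faults that go unflagged therefore obey the hypothesis of the threshold theorem. The lemma is proved in Appendices A–D.

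### F. Gadget construction

We describe the gadget for real circuits. Each qubit of $C$ is stored in a *block* of two qubits, with
$$\bar Z=Z_1Z_2,\qquad \bar Y=Y_1,\qquad \bar X=X_1Z_2,\qquad \Sigma=Y_1Y_2.$$
The block is a tensor product of a data qubit and a syndrome qubit with observable $\Sigma$. Every real single-qubit gate on the data is a product of $e^{i\theta Y_1}$ and possibly $Z_1Z_2$, so it needs only keyed gates.

Each block has one ancilla, used as in ancilla-driven computation [17]. A *slot* consists of four operations:

1. Apply a single-qubit Clifford *frame* to each block qubit.
2. Prepare the ancilla in $|+\rangle$ and apply C$Z$ between it and both block qubits. In a two-qubit location, also apply C$Z$ between the two ancillas.
3. Measure each ancilla in the $X$ or $Z$ basis.
4. Undo the Pauli by-products given below, and then the frames.

Each block is in one of three modes, with $\sqrt X=e^{-i\pi X/4}$ and $\sqrt Z={\rm diag}(1,i)$.

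| Mode | Frame on each block qubit | Image of $Y$ | Ancilla basis |
|---|---|---|---|
| check | $\sqrt X$ | $Z$ | $X$ |
| idle | $I$ or $\sqrt X$, at random | $Y$ or $Z$ | $Z$ |
| act | $I$ or $\sqrt Z$, at random | $Y$ or $-X$ | $X$ ($Z$ if the core is off) |

Write $D=Z_1Z_2$ for the physical operator inside the slot. It equals $\Sigma$ in the check frame and $\bar Z$ in the act frame. For one block, a $Z$ measurement with outcome $s$ applies the by-product $D^s$, and an $X$ measurement projects onto $D=(-1)^s$. For two blocks $A,B$ with outcomes $s,s'$, there are three cases.

- Bases $(Z,Z)$ apply the by-product $D_A^sD_B^{s'}$.
- Bases $(X,Z)$ project onto $D_A=(-1)^{s+s'}$, with by-product $D_B^{s'}$. The case $(Z,X)$ is symmetric.
- Bases $(X,X)$ apply C$Z$ to the data, with by-product $D_A^{s'}D_B^s$.

The last case follows by writing $D_A=(-1)^x$ and $D_B=(-1)^y$ and using
$$\sum_{a,a'\in\{0,1\}}(-1)^{aa'+a(s+x)+a'(s'+y)}=2(-1)^{(s+x)(s'+y)}.$$

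A *gadget* consists of three slots in uniformly random order, placed between the single-qubit gates of the location. For one block the modes are check, idle and act. For two blocks they are (check, idle), (idle, check) and (act, act). The order and the independent frame bits form the gadget's *key*. A reset is a measurement followed by a conditional $\bar X$. Sources and discards use the gadget of a wait.

Each gadget measures $\Sigma$ once on each of its blocks. Its *neighbours* are the preceding and following gadgets on those blocks. A location is flagged if one of its check outcomes differs from that of a neighbour on the same block.

Theorem 2 uses this gadget directly. Theorem 1 first makes the circuit real (Appendix D) and hides each qubit among $m$ lanes (Appendix C).

### G. Overhead

The constant overhead should be compared with the following standard limitation of trap runs.

**Proposition 5.** *Suppose a protocol runs the target once, at a random position among $M+1$ runs, and decides without using the decoded target output. Suppose it accepts a noiseless device with probability at least $1/2$. For a target with deterministic output, its soundness error is at least $1/[2(M+1)]$ under some noise obeying A1–A4.*

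*Proof.* For some position $i$, a noiseless execution is accepted and has the target at $i$ with probability at least $1/[2(M+1)]$. Let the noise apply a logical bit flip just before the readout of run $i$. When the target is there, all syndromes and trap outcomes are unchanged, and the output is wrong. ∎

The improvement is asymptotic, and our constants are large. The compiled threshold is a high power of $p_0$, and $\lambda\approx0.008$ for $p_0=10^{-2}$. Unlike Ref. [1], we also change the physical circuit. Finally, we do not claim that every circuit has an enumerator that is efficient to evaluate. The next section gives one that suffices for universal computation.

## IV. Applications

### A. Certifying arbitrary computations

**Corollary 6.** *There is a constant $p_*>0$ with the following property. Any unitary circuit with $L$ locations over the universal gate set of Ref. [18], followed by computational basis measurements, can be certified in one run using $L\,{\rm polylog}(L/\epsilon)$ physical and arithmetic operations. The soundness error is at most $\epsilon$ for $\nu\le p_*$. Benign devices with rate at most $p_*$ are rejected with probability at most $\epsilon$.*

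The proof is in Appendix F. Taking the circuit to be many copies of a sampling task certifies the joint distribution of all the samples, with no independence assumption.

### B. Bounds without postselection

Ref. [1] bounds the distribution $\mathcal D_{\rm exp}$ of all outputs, accepted or not. The proof of Theorem 1 gives
$$\delta(\mathcal D_{\rm exp},\mathcal D_{\rm ideal})\le\Pr[F\in\mathcal B]\le\Pr[{\rm reject}]+\epsilon.$$
The rejection rate can be estimated by repeating the target alone, under the same statistical assumptions as for traps. It enters with coefficient 1, whereas the trap failure rate in the general bound of Ref. [1] enters with coefficient 16.

## V. Conclusion

A fault-tolerant circuit can certify its own output under arbitrary correlated noise, at constant overhead and with a constant threshold. Only single-qubit gates need to be trusted, and only approximately. Reducing the constants is the main open problem. One possible route is to let the decoder treat flags as erasures. Another is to design gadgets and enumerators for particular surface code and LDPC architectures. Errors from gate synthesis are not detected and must be bounded separately.

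## References

[1] J. Mills, A. Sireesh, D. Leichtle, J. Roffe and E. Kashefi, arXiv:2508.05523.

[2] S. Ferracin, T. Kapourniotis and A. Datta, New J. Phys. **21**, 113038 (2019).

[3] S. Ferracin, S. T. Merkel, D. McKay and A. Datta, Phys. Rev. A **104**, 042603 (2021).

[4] G. Porta-San Miguel, S. Panahiyan and D. Jaksch, arXiv:2610.16401.

[5] A. Bílek *et al.*, arXiv:2612.18989.

[6] J. F. Fitzsimons and E. Kashefi, Phys. Rev. A **96**, 012303 (2017).

[7] E. Kashefi and P. Wallden, J. Phys. A **50**, 145306 (2017).

[8] A. Broadbent, G. Gutoski and D. Stebila, arXiv:1211.1080.

[9] D. Leichtle, L. Music, E. Kashefi and H. Ollivier, PRX Quantum **2**, 040302 (2021).

[10] S. Abdul Sater and H. Ollivier, arXiv:2601.07111.

[11] K. Fujii and M. Hayashi, Phys. Rev. A **96**, 030301(R) (2017).

[12] T. Kapourniotis and A. Datta, Quantum **3**, 164 (2019).

[13] A. Gheorghiu, E. Kashefi and P. Wallden, New J. Phys. **17**, 083040 (2015).

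[14] T. Kapourniotis, D. Leichtle, L. Music and H. Ollivier, arXiv:2510.03227.

[15] N. P. Breuckmann, L. Golowich and U. Vazirani, arXiv:2608.16857.

[16] Q. T. Nguyen and C. A. Pattison, arXiv:2411.03632.

[17] J. Anders, D. K. L. Oi, E. Kashefi, D. E. Browne and E. Andersson, Phys. Rev. A **82**, 020301(R) (2010).

[18] D. Aharonov and M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008).

[19] J. J. Wallman and J. Emerson, Phys. Rev. A **94**, 052325 (2016).

[20] G. Bowen and S. Bose, Phys. Rev. Lett. **87**, 267901 (2001).

[21] M. McKague, M. Mosca and N. Gisin, Phys. Rev. Lett. **102**, 020505 (2009).

[22] M. Talagrand, in *Proc. 42nd ACM STOC* (2010), p. 13.

## Appendix A: Randomised compiling of the gadgets

Each slot is twirled in the manner of Refs. [2, 19]. Let $V$ be the product of its C$Z$ gates. The controller uses the following independent random *pads*.

- After the frames, it applies a uniformly random Pauli operator $P$ to the block qubits.
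- After $V$, it applies the Pauli operator $V(P\otimes X^c)V^\dagger$, where $c$ holds one random bit per ancilla.
- After rotating an ancilla to its measurement basis, it applies $X^aZ^{a'}$, and it adds $a$ to the reported bit.
- A discard gadget ends with a fresh random Pauli operator on its block.

These do not change the ideal operation. Consecutive single-qubit operations on a qubit are merged into one keyed gate, so neighbouring gadgets share a gate. In the analysis we split a shared gate into its two halves.

Condition on $\Lambda$. A gadget is *exposed* if one of its keyed gates, including a shared one, lies in $\Lambda$. We hand an exposed gadget's blocks, instruction, key and pads to the noise, and let the noise run it. This only strengthens the noise, since each leaked gate is determined by the data of exposed gadgets. A location is *sheltered* if its gadget and all its neighbours are unexposed.

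**Lemma 7.** *An unexposed gadget is equivalent to the following two stages.*

1. *An interaction with the noise that does not use the input blocks, the instruction or the key. It produces a classical pattern $e$, consisting of a two-qubit Pauli operator $u_j$ and a bit $z_j$ for each block and slot $j$.*
2. *An evaluation, which does not involve the noise. The ideal gadget is applied, with $u_j$ inserted after the frames of slot $j$ and with that slot's ancilla prepared in $Z^{z_j}|+\rangle$.*

*Proof.* Consider first an ancilla measurement. The random $Z^{a'}$ dephases the ancilla, which is equivalent to the controller measuring it, with some result $s$. The noise then receives the uniformly random bit $s+a$. The controller may therefore keep the ancilla and send an independent random bit instead. If the noise reports that bit plus $f$, the decoded result is $s+f$. In both the $X$ and $Z$ bases, this flip is equivalent to $Y^f$ before the measurement.

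Next, sending the block state padded by $P$ is equivalent to sending halves of Bell pairs. The controller later makes a Bell measurement of the block with the retained halves, and the outcome defines $P$. Everything sent to the noise is now independent of the blocks, instruction and key.

On the returned qubits, the controller applies $V^\dagger$, then $P\otimes X^c$, then $V$. Since $c$ is forgotten, $X^c$ is equivalent to measuring the ancillas in the basis $Z^z|+\rangle$.

The Bell measurement and the correction $P$ form a teleportation through the retained halves and the returned block qubits. Suppose that this resource is the Bell state labelled by a Pauli operator $u$. The operator applied to the block state is then proportional to $PuP=\pm u$, with the sign set by whether $P$ and $u$ commute. Summing over the forgotten $P$ removes all cross terms between different $u$. The resource may thus be measured in the Bell basis first, with result $u$ (cf. Ref. [20]).

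Finally, pull $Y^f$ back through $V$. It becomes a Pauli operator, which changes $(u,z)$ in a way that does not depend on the modes. The final pad of a discard gadget is equivalent to tracing out the block and giving the noise maximally mixed qubits. ∎

An evaluation acts only on registers held by the controller. It can therefore be postponed, together with the drawing of the key, until an exposed gadget needs its output. All such schedules give the same joint distribution of patterns, keys and outcomes.

## Appendix B: Detection of faults

An unexposed interior gadget is *quiet* if, on each block, all $u_j=I$ and $z_1=z_2=z_3$. This common bit $\zeta$ is the block's *sign*. An unexposed interior gadget that is not quiet is *noisy*. A quiet gadget is *mismatched* if its sign on some block differs from that of a quiet predecessor. Let $F$ be the set of locations whose gadgets are exposed, noisy or mismatched. We call these locations *faulty*.

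**Lemma 8.** *The run realises the real circuit with faults at $F$.*

*Proof.* Let $\tau$ consist of $\Lambda$, the patterns, the keys and the check outcomes. Regard the syndrome qubits as part of the environment.

The bit $z_j$ flips an $X$ outcome and has no effect on a $Z$ outcome. In a quiet gadget, $\zeta=1$ therefore flips a data measurement, makes a reset prepare $|1\rangle$, or adds $\bar Z$ to the other block of a C$Z$ gate. In each case this is the ideal core conjugated by $\bar Y$. Real single-qubit gates commute with $\bar Y$ up to sign. Hence a quiet gadget acts on the data as the ideal location conjugated by $\bar Y^\zeta$ on each block.

These factors cancel between interior locations outside $F$, whose signs agree. The remaining factors are absorbed by faults, sources or discards. Pauli errors in unexposed source and discard gadgets are absorbed in the same way. Outside $F$, the evolution of the environment does not depend on the data or the instructions. Expanding the environment in an operator basis gives the required linear combination. ∎

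**Lemma 9.** *Let $v\in F$ be sheltered. Fix the patterns of $v$ and its neighbours, and the keys of its neighbours. Then $v$ is flagged with probability at least $1/6$ over its own key.*

*Proof.* Consider one block. Let $\phi_j=1$ if $u_j$ anticommutes with the image of $\Sigma$ in the frame of slot $j$, and $\phi_j=0$ otherwise. Let $i$ be the check slot, and define, modulo 2,
$$d^{\rm in}=z_i+\sum_{j\le i}\phi_j,\qquad d^{\rm out}=z_i+\sum_{j>i}\phi_j .$$
Only the $u_j$ flip $\Sigma$. Consecutive check outcomes therefore differ by $d^{\rm out}$ of the earlier gadget plus $d^{\rm in}$ of the later one. So $v$ avoids a flag only if $(d^{\rm in},d^{\rm out})$ takes one value, which is fixed by its neighbours. There are three cases.

*Some $u_j$ is not the identity.* Choose a qubit on which it acts nontrivially. If it acts as $Z$, then in idle mode that qubit's frame bit toggles $\phi_j$. If it acts as $X$ or $Y$, the same holds in act mode. Slot $j$ has the required mode with probability $1/3$. In that event $d^{\rm in}+d^{\rm out}=\phi_1+\phi_2+\phi_3$ is uniformly random, so a flag has probability at least $1/6$.

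*All $u_j=I$, but the $z_j$ are not equal.* Then $d^{\rm in}=z_i$ takes each value with probability at least $1/3$.

*The gadget is mismatched.* On some block its $d^{\rm in}$ differs from its predecessor's $d^{\rm out}$, so the flag is certain. ∎

The next lemma controls the flags jointly, even when leaks let the noise adapt. Let $N$ be the set of sheltered locations in $F$, and let $R_v$ be the indicator of $v\in R$.

**Lemma 10.** *Suppose that no instruction depends on outcomes of the immediately preceding step. For $0\le x\le1$ put $\rho=\sqrt{(5+x^2)/6}$. Then for every fixed set $J$, with the convention $0^0=1$,*
$$\mathbb E\prod_{v\in J\cap N}\frac{x^{R_v}}{\rho}\le1. \tag{4}$$
*If $\nu=0$, this holds without the condition on instructions, and conditionally on all the patterns.*

*Proof.* Fix a parity, and treat the steps in pairs $(t,t+1)$ with $t$ of that parity. Assume that all earlier gadgets have been evaluated.

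Carry out the interactions of steps $t$ and $t+1$, postponing the keys and evaluations of the sheltered gadgets of step $t$. This is allowed, because an exposed gadget of step $t+1$ has no sheltered predecessor and its instruction depends only on steps before $t$.

All patterns of both steps are now fixed, and so is the part of $N$ in step $t$. Draw the remaining keys of step $t+1$. Then draw the postponed keys of step $t$ one at a time. Each determines the flag of its own location. By Lemma 9, for $v\in N$ the factor $x^{2R_v}/\rho^2$ has conditional expectation at most 1. Complete the evaluations and move to the next pair.

The product of these factors over $v\in J\cap N$ of the chosen parity thus has expectation at most 1. Applying the Cauchy–Schwarz inequality to the two parities gives Eq. (4). If $\nu=0$, all interactions can be completed before any key is drawn, which proves the last claim. ∎

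## Appendix C: Noise conversion for real circuits

### 1. The lane circuit

Let $m$ be even. We build a real circuit $C'$ by replacing each qubit of $C$ with $m$ *lanes*. Each location $v$ is replaced by $m$ parallel copies, one per lane index. The controller draws independent uniform indices $r_v\in\{1,\dots,m\}$. Copy $r_v$ receives the instruction of $v$. The other interior copies are switched off and apply identity gates.

Between consecutive locations $u$ and $v$ on a qubit we insert a *shuffle*. It runs through $m-1$ perfect matchings that together cover all pairs of lanes, with three C$Z$ locations per pair. All are switched off except those of the pair $\{r_u,r_v\}$, which perform a SWAP if $r_u\ne r_v$.

We compile $C'$ into gadgets and write $F'$ and $R'$ for its faulty and flagged sets. The shuffles ensure the condition on instructions in Lemma 10.

The *cell* $K_v$ consists of the copies of $v$ and the adjacent shuffles on its qubits. It has $O(m^2)$ locations. Cells of distinct locations whose steps have the same parity are disjoint. Let $A_v$ be the set of lane indices touched by $F'\cap K_v$, and define
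$$F=\{v:r_v\in A_v\},\qquad R=\{v:K_v\cap R'\ne\emptyset\}.$$

During the shuffle from $u$ to $v$, the data occupy only lanes $r_u$ and $r_v$. If a faulty location touches either lane, then $u$ or $v$ lies in $F$, and we absorb the shuffle into that fault. Likewise, $v\in F$ if copy $r_v$ is faulty. The remaining lanes belong to the environment, and their instructions depend only on the indices. After adding the indices to $\tau$, Lemma 8 shows that the run realises $C$ with faults at $F$.

### 2. Unflagged faults

Fix an integer $k$. The set $F\setminus R$ is contained in $U_1\cup U_2\cup U_3$, where:

- $v\in U_1$ if $K_v$ contains an unsheltered location;
- $v\in U_2$ if $v\notin U_1$, and $K_v$ contains at least $k$ faulty locations and no flag;
- $v\in U_3$ if $v\notin U_1$, $K_v$ contains fewer than $k$ faulty locations, and $r_v\in A_v$.

We show that each $U_i$ is $\theta_i$-local stochastic for a suitable $\theta_i$.

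*The set $U_1$.* A cell is affected by $O(m^2)$ keyed gates, and each gate affects boundedly many cells. Equation (2) gives $\theta_1=O(m^2\nu^{1/b})$ for an absolute constant $b$.

*The set $U_2$.* Given $S$, choose at least half of its elements so that their cells are disjoint. Apply Eq. (4) with $x=0$ to the union of these cells. This gives $\Pr[S\subseteq U_2]\le(5/6)^{k|S|/4}$, so $\theta_2=(5/6)^{k/4}$.

*The set $U_3$.* Fix $S$ and $\Lambda$. We may assume that no cell of $S$ contains an unsheltered location. Draw the indices outside $S$ in advance. For $v\in S$, draw $r_v$ only when the interactions of $K_v$ have ended. Evaluate each gadget as soon as its indices, inputs and instruction are available.

This schedule is allowed. A gadget outside the cells of $S$ uses only indices drawn in advance. Its inputs and instruction depend on a cell of $S$ only after that cell has ended. Every exposed gadget lies outside these cells.

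When $r_v$ is drawn, the patterns already determine $F'\cap K_v$ and $A_v$. If there are fewer than $k$ faulty locations, then $|A_v|<2k$. The conditional probability of $v\in U_3$ is therefore at most $2k/m$. Multiplying over $S$ gives $\theta_3=2k/m$.

*Combining the bounds.* Sum over the ways to split $S$ into parts $S_i\subseteq U_i$. The minimum of three numbers is at most any weighted geometric mean of them, so
$$\Pr[S\subseteq F\setminus R]\le\sum_{S_1,S_2,S_3}\min_i\theta_i^{|S_i|}\le\big(\theta_1^{1/4}+\theta_2^{1/4}+\theta_3^{1/2}\big)^{|S|}.$$
Each term in the bracket is at most $\eta/3$ for suitable $k=O(\log(1/\eta))$, $m=O(k\eta^{-2})$ and $\nu\le\eta^{O(1)}$.

### 3. Benign devices

Two consecutive gadgets without physical faults give equal check outcomes. So $v\in R$ requires a physical fault in a gadget of $K_v$ or in a neighbour of one. By Eq. (2), $R$ is $O(m^2p^{1/b})$-local stochastic for an absolute constant $b$. This rate is at most $\eta$ when $p\le\eta^{O(1)}$, which proves Lemma 4 for real circuits.

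## Appendix D: Complex gates

We simulate complex gates using reference qubits in the $Y$ basis [21]. The references are not trusted, so we compare them locally.

Each qubit of $C$ is accompanied by a reference, which enters and leaves with it. An interior location $v$ is replaced by the following *group* of real locations.

1. Obtain a fresh reference from a source for each qubit of $v$.
2. Measure $Y\otimes Y$ on each fresh reference and the corresponding old one. If there are two fresh references, measure it on them too. Any outcome $-1$ raises an *alarm* at $v$.
3. Discard the old references.
4. Perform $v$, writing its single-qubit gates as $Y$ and $Z$ rotations. Replace each $e^{i\theta Z}$ by $e^{i\theta Z\otimes Y}={\rm C}Z\,(I\otimes e^{i\theta Y})\,{\rm C}Z$ on the qubit and its reference.

Step 2 needs only real gates, since C$Z$, CNOT and $H$ map $Y\otimes Y$ to $Z\otimes I$. Groups are padded to a common length and contain at most $c_0$ locations, for an absolute constant $c_0$. The sources and discards of $C$ form groups with those of their references.

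Apply Appendix C to this real circuit with rate $\eta/c_0$, and add the outcomes of step 2 to $\tau$. Put $v$ in $F$ if its group has a fault or an alarm. Put $v$ in $R$ if its group has a flag or an alarm. Then $v\in F\setminus R$ requires an unflagged fault in its group, so $F\setminus R$ is $\eta$-local stochastic by Eq. (2).

It remains to show that the run realises $C$ with faults at $F$. For each interior $v\notin F$, expand the trace in step 3 in the $Y$ basis. Since there is no alarm, in each term all references of $v$ have the same eigenvalue $y_v=\pm1$. The group applies the ideal location if $y_v=1$, and its complex conjugate if $y_v=-1$. The latter is the ideal location with a transposition on each incoming and outgoing qubit.

Consecutive interior locations outside $F$ have equal $y_v$, because the later one compares the references. Their transpositions therefore cancel. Every remaining transposition is adjacent to a fault, a source or a discard. It is absorbed there, since transposition is linear and preserves the trace. Each term is thus a weight of $C$ with faults at $F$.

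On a benign device, references start with $Y=+1$, and ideal groups preserve this value. An alarm therefore needs a physical fault in the gadgets of its own group or of a preceding group, including the adjacent shuffles. Equation (2) again bounds the rate of $R$. This completes the proof of Lemma 4. ∎

## Appendix E: Computing the certificate

### 1. Existence of an enumerator

We use the duality between spread measures and fractional covers [22]. Consider the linear program
$$\max\sum_{F\in\mathcal B}\mu(F)\quad\text{subject to}\quad\mu\ge0,\qquad\sum_{F\in\mathcal B,\,F\supseteq S}\mu(F)\le p_0^{|S|}\ \text{ for all }S.$$
The constraint for $S=\emptyset$ bounds the total mass by 1. Placing the remaining mass on the empty set gives a $p_0$-local stochastic distribution, so the optimum is at most $\epsilon$. An optimal dual solution $g$ satisfies Eq. (1).

### 2. Proof of Theorem 1

Put $w=p_0/2$ and apply Lemma 4 with $\eta=w^2$. For a set $A$ of locations, let $x^A_v=1/w$ if $v\in A$ and $x^A_v=w$ otherwise. Define $\Phi(A)=W(x^A)$. The controller **accepts if and only if $\Phi(R)\le1$.**

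If $A$ is $\eta$-local stochastic, then for every $S$,
$$\mathbb E\prod_{v\in S}x^A_v\le\mathbb E\prod_{v\in S}\big(w+w^{-1}\mathbf 1_{v\in A}\big)\le(w+\eta/w)^{|S|}=p_0^{|S|}.$$
Equation (1) then gives
$$\mathbb E\,\Phi(A)\le\epsilon. \tag{5}$$
On a benign device this applies to $R$, and Markov's inequality proves completeness.

For soundness, let $U=F\setminus R$. Every $v\in F$ lies in exactly one of $R$ and $U$, so $x^R_vx^U_v=1$. For $S\subseteq F$, the monomials $\prod_{v\in S}x^R_v$ and $\prod_{v\in S}x^U_v$ therefore have product 1 and sum at least 2. If $F\in\mathcal B$, it follows that
$$\Phi(R)+\Phi(U)\ge2\sum_{S\subseteq F}g(S)\ge2.$$
Acceptance then forces $\Phi(U)\ge1$. By Lemma 4 and Eq. (5), this has probability at most $\epsilon$. Equation (3) completes the proof. No independence between $R$ and $U$ was used. ∎

### 3. Proof of Theorem 2

Compile $C$ directly into gadgets, with $F$ as in Appendix B. Put $w=p_0/2$, so that $w^{2\lambda}=11/12$. Let $\Psi$ be the value of $W$ at $x_v=w^{1-8R_v}$, and accept if and only if $\Psi\le\xi$.

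Since $\nu=0$, every location is sheltered and the patterns determine $F$. Condition on patterns with $F\in\mathcal B$. Let $\pi$ be the probability distribution proportional to $g$ on subsets of $F$. Equation (1) and convexity give
$$\Psi^{-\lambda}\le\sum_{S\subseteq F}\pi(S)\,w^{-\lambda|S|}\,(w^{8\lambda})^{|S\cap R|}.$$
Apply Lemma 10 with $x=w^{8\lambda}$ and $J=S$. Since $x^2=(11/12)^8<1/2$, we have $\rho^2<11/12=w^{2\lambda}$. Hence $\mathbb E\,\Psi^{-\lambda}\le1$, and Markov's inequality gives $\Pr[\Psi\le\xi]\le\xi^\lambda$. Lemma 8 and Eq. (3) now prove soundness.

On a benign device with rate at most $w^{O(1)}$, Eq. (2) shows that $R$ is $w^8$-local stochastic. The calculation leading to Eq. (5) gives $\mathbb E\,\Psi\le\epsilon$, so rejection has probability at most $\epsilon/\xi$. ∎

## Appendix F: Robustness and universality

### 1. Proof of Proposition 3

Let $\mathcal G$ be the channel of the requested gate, let $\mathcal Q$ be the completely depolarising channel, and put $\nu=2\kappa$. Averaged over the controller's extra randomness, the implemented channel is
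$$(1-\nu)\mathcal G+\nu\mathcal Q+\Delta,\qquad\|\Delta\|_\diamond\le\kappa,$$
where $\Delta$ is a difference of channels.

The unnormalised Choi matrix of $\Delta$ is Hermitian and traceless, with trace norm at most $2\kappa$. Its eigenvalues are therefore at least $-\kappa$. The Choi matrix of $\nu\mathcal Q$ is $\kappa I$. Hence $\nu\mathcal Q+\Delta=\nu\mathcal N$ for some channel $\mathcal N$.

Each gate is thus ideal with probability $1-\nu$, independently of the others, and is otherwise replaced by $\mathcal N$. Noise that is told the gate can reproduce this by applying $\mathcal N\circ\mathcal G^{-1}$. ∎

### 2. Proof of Corollary 6

We use the following result of Aharonov and Ben-Or for concatenated CSS codes [18]. For each level $\ell$, a unitary circuit with $L$ locations has a measurement-free encoding whose physical operations are the leaves of $O(L)$ disjoint trees of rectangles. These trees have depth $\ell$ and at most $A$ children per node, with $A$ constant. Call a leaf bad if it is faulty, and call any other node bad if at least two of its children are bad. If no root is bad, ideal decoding of the final state returns the ideal output state.

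Write each leaf as at most $c_1$ of our locations, with $c_1$ constant. Count the final transversal measurement of a qubit as part of its last leaf. By Sec. II A, every fault set with no bad root is tolerated.

Assign to each leaf the sum of its variables. Assign to every other node the polynomial $\sum_{i<j}W_iW_j$, where the $W_i$ belong to its children. Let $W$ be the sum over the roots. It is multilinear with non-negative coefficients. By induction it is at least 1 on the indicator vector of any set with a bad root, which gives the first part of Eq. (1). Induction also gives
$$W(p_0,\dots,p_0)\le O(L)\,(A^2c_1p_0)^{2^\ell}.$$

Take $p_0=1/(2A^2c_1)$ and $2^\ell=O(\log(L/\epsilon))$, so that this bound is at most $\epsilon$. The circuit has $O(LA^\ell)=L\,{\rm polylog}(L/\epsilon)$ locations. The recursion evaluates $W$ in a number of arithmetic operations linear in that size. Theorem 1 completes the proof. ∎
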